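\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\be}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\heading}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1}}

\begin{document}
\title[Fourier frames and unequal weights]{Fourier frames for overlapping iterated function systems with unequal weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider self-similar measures on the line whose maps have a common contraction ratio $1/\theta$, and we ask two questions: (1) does a Fourier frame force the probability weights to be equal and the pieces not to overlap? and (2) which geometric hypothesis guarantees this? For frames, each of the two properties in (1) is known to imply the other, and both are known to hold when there is an orthonormal Fourier basis. We show that the answer to (1) is no. For every real $\theta\geq1000$ we construct a self-similar measure with unequal weights and overlapping pieces which has a Fourier frame. In dimension two and higher there are singular examples. As for (2), we prove that both properties do hold when the attractor is an interval.
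\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

An iterated function system (IFS), together with a list of probability weights, determines a self-similar measure $\mu$. Since the discovery in \cite{JP98} of Cantor measures with orthonormal bases of exponentials, much work has gone into deciding which of these measures support a Fourier analysis. Frames are a natural substitute for bases. Their existence for the middle-third Cantor measure was raised in \cite{Str00}, and was disproved only recently \cite{DLT26}.

One principle has guided the subject: a measure with stable Fourier expansions should be uniform. For a self-similar measure with one contraction ratio this means two things, namely that the weights are equal and that the first-level pieces do not overlap. In this paper we study two questions: (1) Does the existence of a Fourier frame imply uniformity? (2) If not, what condition on the attractor restores the implication?

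There is a good deal of evidence for a positive answer to (1). Equality of the weights for measures with an orthonormal Fourier basis is part of a conjecture of \L aba and Wang \cite{LW02}, and in that case Deng and Chen \cite{DC21} proved uniformity. For frames, Dutkay and Lai \cite{DL14} showed that the weights are equal if there is no overlap. They also proved uniformity for absolutely continuous self-similar measures with a \emph{tight} frame. In the other direction, Wang and Tang \cite{WT26} showed that there is no overlap if the weights are equal; see also \cite{Lai11,Wan26}. So, for a measure with a frame, each half of uniformity implies the other. What has remained open is whether both halves can fail together. In the concluding section of \cite{Wan26}, W.-J. Wang asks whether the equal-weight assumption can be relaxed, with weighted consecutive digits as the model case.

Our main result, Theorem \ref{thmain}, answers (1) in the negative. Both halves can fail, and this happens for every sufficiently small contraction ratio, rational or not. Theorem \ref{thint} gives an answer to (2): uniformity holds if the attractor is an interval. In particular it holds for consecutive digits with arbitrary weights.

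The measure in Theorem \ref{thmain} has a density which is bounded above and away from zero on the set where it is positive. The difficulty is that every map with a small weight produces a faint copy of the boundary of the attractor, and iteration makes these copies arbitrarily faint. We arrange that the edges of a faint copy are either hidden inside another copy, or placed exactly on the edge of a second faint copy so that the two weights add up correctly. Eighteen explicit digits do this. The remaining digits are chosen at random, and their role is to keep the density under control away from the edges.

\section{Definitions and preliminaries}

We first fix the terminology. We then describe the operator whose fixed point is the density of the measure, and quote the results that we need.

\begin{definition}
Let $\theta>1$, let $\mathcal D\subset\br$ be a finite set with at least two elements, and let $(p_d)_{d\in\mathcal D}$ be positive numbers with sum $1$. Put
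$$\tau_d(x)=\frac{x+d}{\theta}\quad(x\in\br,\ d\in\mathcal D).$$
By \cite{Hut81} there is a unique probability measure $\mu$ with
\begin{equation}\label{eqinv}
\mu=\sum_{d\in\mathcal D}p_d\,\mu\circ\tau_d^{-1}.
\end{equation}
We call it the \emph{self-similar measure} with scale $\theta$, digits $\mathcal D$ and weights $(p_d)$. Its support $K$ is the \emph{attractor}. The system has \emph{no overlap} if the measures $\mu\circ\tau_d^{-1}$ are mutually singular. The same definitions apply to digits in $\br^n$.
\end{definition}

\begin{definition}
Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A countable family $\{e_\lambda\,|\,\lambda\in\Lambda\}$ is a \emph{Fourier frame} for $\mu$ if there are constants $0<A\leq B<\infty$ such that
$$A\|f\|_{L^2(\mu)}^2\leq\sum_{\lambda\in\Lambda}\Big|\int f\,\overline{e_\lambda}\,d\mu\Big|^2\leq B\|f\|_{L^2(\mu)}^2\quad(f\in L^2(\mu)).$$
The frame is \emph{tight} if one can take $A=B$.
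\end{definition}

\subsection{Masks}
For a finitely supported positive measure $P$ on $\br$, define
$$T_Pf(x)=(P*f)(\theta x)=\sum_dP(\{d\})f(\theta x-d).$$
This is a positive operator, and with $\hat f(\xi)=\int f\,\overline{e_\xi}\,dx$ we have
\begin{equation}\label{eqT}
\int T_Pf\,dx=\frac{P(\br)}{\theta}\int f\,dx,\qquad
\widehat{T_Pf}(\xi)=\frac1\theta\hat P(\xi/\theta)\hat f(\xi/\theta).
\end{equation}
We call $P$ a \emph{mask} if $P(\br)=\theta$. A mask defines a self-similar measure $\mu$, with the atoms of $P$ as digits and with weights $p_d=P(\{d\})/\theta$. The operator $T_P$ is the action of the right side of (\ref{eqinv}) on densities. Hence $(T_P^ng)\,dx$ converges weakly to $\mu$ for every compactly supported probability density $g$, and a density $\varphi$ of $\mu$ satisfies $T_P\varphi=\varphi$.

Equalities and inequalities between functions are understood almost everywhere.

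\subsection{Known results}
The main construction is self-contained. The next three theorems are used only for Theorem \ref{thint} and its corollary.

\begin{theorem}[\cite{Lai11}]\label{thlai}
If a compactly supported measure $\varphi\,dx$ has a Fourier frame, then $\varphi$ is bounded above and away from zero on $\{\varphi>0\}$.
\end{theorem}

\begin{theorem}[\cite{DL14}]\label{thdl}
If a self-similar measure with no overlap has a Fourier frame, then its weights are equal.
\end{theorem}

Let $\omega_1,\omega_2,\dots$ be independent digits with distribution $p=(p_d)$, and put $X_n=\sum_{j\geq1}\theta^{-j}\omega_{n+j}$. Each $X_n$ has distribution $\mu$. We write $H$ for Shannon entropy.

\begin{theorem}[{\cite[Theorem 2.8]{FH09}}]\label{thfh}
The dimension of $\mu$ equals $\big(H(p)-H(\omega_1\,|\,X_0)\big)/\log\theta$. In particular, on the line, $H(p)-H(\omega_1\,|\,X_0)\leq\log\theta$.
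\end{theorem}

\section{Statement of results}

\begin{theorem}\label{thmain}
For every real number $\theta\geq1000$ there is a self-similar measure $\mu$ with scale $\theta$, supported in $[0,16]$, with the following properties.
\begin{enumerate}
\item[(i)] The weights are not all equal, the system has overlap, and the number of digits is larger than $\theta$.
\item[(ii)] The measure $\mu$ has a density $\varphi$, and there are constants $0<c<C$ such that $c\leq\varphi\leq C$ on $\{\varphi>0\}$. The density is not constant on this set.
\item[(iii)] The family $\{e_{n/16}\,|\,n\in\bz\}$ is a Fourier frame for $\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the no-overlap hypothesis cannot be removed from Theorem \ref{thdl}, and tight frames cannot be replaced by frames in the result of \cite{DL14} on absolutely continuous measures. Theorems 1.1 and 1.2 of \cite{WT26} say that an equal-weight measure with a frame has no overlap and at most $\theta$ digits. Both statements become false for general weights.
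\end{remark}

\begin{corollary}\label{corsing}
For every $n\geq2$ there is a singular self-similar measure on $\br^n$, with unequal weights and with overlap, which has a Fourier frame.
\end{corollary}

The attractors in Theorem \ref{thmain} have gaps. This cannot be avoided.

\begin{theorem}\label{thint}
Let $\mu$ be a self-similar measure on $\br$ with $N$ digits, whose attractor is an interval. If $\mu$ has a Fourier frame, then $\theta=N$, the weights are equal, the digits form an arithmetic progression, and $\mu$ is normalized Lebesgue measure on the attractor.
\end{theorem}

\begin{corollary}\label{corcons}
If a self-similar measure with digits $\{0,1,\dots,N-1\}$ and arbitrary positive weights has a Fourier frame, then the weights are equal and $\theta\geq N$.
\end{corollary}

\section{Proofs}

For Theorem \ref{thmain} we build a mask $P=P_0+P_1$. The part $P_0$ is rigid and governs the density near six points. The part $P_1$ is random and governs it elsewhere. We first show that bounds away from the six points propagate up to them. We then obtain those bounds by Fourier analysis. Throughout, $\theta\geq1000$ is fixed.

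\heading{The mask.}
Let
$$J=(0,1)\cup(3,8)\cup(13,16),\qquad \ell=40/\theta\leq0.04 .$$
Sums and unions indexed by $(a,b)$ run over the three components of $J$. Up to a finite set, $J$ is the disjoint union of the \emph{edge zone} and the \emph{core},
$$Z=\bigcup_{(a,b)}(a,a+\ell)\cup(b-\ell,b),\qquad U=\bigcup_{(a,b)}(a+\ell,b-\ell).$$
Define
$$P_0=\sum_{(a,b)}\Big(\delta_{\theta a}+\tfrac12\delta_{\theta a+14}+\tfrac12\delta_{\theta a+17}
+\delta_{\theta b-16}+\tfrac12\delta_{\theta b-25}+\tfrac12\delta_{\theta b-33}\Big).$$
Its total mass is $12$. Next, consider the grid
$$G=\tfrac1{10}\bz\cap\bigcup_{(a,b)}[\theta a+17.2,\ \theta b-33.2],$$
and let $Q$ be the measure of total mass $\theta-12$ with equal atoms at the points of $G$. Since $\#G\leq90\theta$, each atom has mass at least $1/100$. Put
$$P_1=Q*W,$$
where $W$ is a finitely supported probability measure on $[-0.05,0.05]$, to be chosen later. Then $P=P_0+P_1$ is a mask. We write $T_0$, $T_1$ and $T=T_0+T_1$ for the operators of $P_0$, $P_1$ and $P$.

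Let
$$Y=\bigcup_{(a,b)}\Big[a+\frac{17.1}{\theta},\ b-\frac{17.1}{\theta}\Big],\qquad U_0=[0.1,0.4]\cup[15.6,15.9].$$
Then $U_0\subset U\subset Y\subset J$. Directly from the definitions,
\begin{equation}\label{eqsupp}
\text{if $f$ vanishes off $J$, then $T_0f$ vanishes off $Z$ and $T_1f$ vanishes off $Y$.}
\end{equation}
In particular both operators preserve the class of functions vanishing off $J$. We also have
\begin{equation}\label{eqcover}
T_1\one_{U_0}\geq\frac1{100}\quad\text{on}\quad\bigcup_{(a,b)}\Big[a+\frac{17.5}{\theta},\ b-\frac{17.5}{\theta}\Big]\supset U .
\end{equation}
Indeed, let $y\in[\theta a+17.5,\theta b-17.5]$. If $y\leq\theta b-33$, there is $d\in G$ with $y-d\in[0.2,0.3]$. Otherwise there is $d\in G$ with $y-d\in[15.7,15.8]$. In both cases $y-d-t\in U_0$ for all $t$ in the support of $W$.

\heading{The edge zone.}
A point of $Z$ has the form $x=a+s/\theta$ (a \emph{left} point) or $x=b-s/\theta$ (a \emph{right} point), with $0<s<40$. For $f$ vanishing off $J$,
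\begin{equation}\label{eqedge}
T_0f(x)=f(z_0)+\tfrac12f(z_1)+\tfrac12f(z_2),
\end{equation}
where
$$(z_0,z_1,z_2)=\begin{cases}(s,\ s-14,\ s-17)&\text{for left points},\\(16-s,\ 25-s,\ 33-s)&\text{for right points}.\end{cases}$$
The numbers $z_i$ depend on the side and on $s$, but not on the component $(a,b)$.

\begin{lemma}\label{lemcases}
For each side, and for all but finitely many $s\in(0,40)$, one of the following holds.
\begin{enumerate}
\item[(a)] $s<17$, and no $z_i$ lies in $J$.
\item[(b)] $s<17$, $z_0\in Z$, and $z_1,z_2\notin J$.
\item[(c)] $17<s<17+\ell$ and $z_0\notin J$. The points $z_1,z_2$ lie in $Z$, are both left points or both right points, and have the same parameter $\theta(s-17)$.
\item[(d)] $z_0\notin Z$, and at most one of $z_1,z_2$ lies in $Z$. Moreover, either some $z_i$ lies in $U$, or $s>17.5$.
\end{enumerate}
In cases \textup{(a)--(c)} the point $x$ is not in $Y$.
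\end{lemma}

\begin{proof}
The table gives the values of $s$ for which $z_i\in J$.
$$\begin{array}{c|c|c}
&\text{left points}&\text{right points}\\ \hline
z_0&(0,1),\ (3,8),\ (13,16)&(0,3),\ (8,13),\ (15,16)\\
z_1&(14,15),\ (17,22),\ (27,30)&(9,12),\ (17,22),\ (24,25)\\
z_2&(17,18),\ (20,25),\ (30,33)&(17,20),\ (25,30),\ (32,33)
\end{array}$$
We have $z_i\in Z$ exactly when $s$ lies in one of the intervals of row $i$, within distance $\ell$ of an end of that interval.

Suppose $s<17$. Then $z_2\notin J$. If $z_1\in J$, then $s\in(14,15)$ or $s\in(9,12)$, according to the side. In both cases $z_0\in U$, and (d) holds. If $z_1\notin J$, we have (a), (b) or (d), according as $z_0$ is outside $J$, in $Z$, or in $U$.

Suppose $s=17+u$ with $u>0$. Then $z_0\notin J$. If $u<\ell$, then $(z_1,z_2)$ is $(3+u,u)$ or $(8-u,16-u)$, which is (c). If $\ell<u\leq0.5$, then $z_1,z_2\in U$, and (d) holds. Apart from $17$, the last two rows have only one endpoint in common: $30$ in the left column and $25$ in the right column. There the two intervals lie on opposite sides of the endpoint. So (d) holds for $u>0.5$ too.

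The last assertion follows from $17+\ell<17.1$.
\end{proof}

The next two lemmas carry an upper bound and a lower bound into the edge zone.

\begin{lemma}\label{lemmax}
Let $f$ be integrable and real-valued, and suppose $f\leq T_0f+\rho\one_Y$ for a constant $\rho\geq0$. Then $f\leq6\rho$.
\end{lemma}

\begin{proof}
Put $V=6\cdot\one_Z+\one_U$. We claim that $T_0V+\one_Y\leq V$. Off $Z$ this follows from (\ref{eqsupp}). On $Z$ we use (\ref{eqedge}) and Lemma \ref{lemcases}. The left side equals $0$ in case (a) and $6$ in cases (b) and (c). In case (d) it is at most $1+3+\frac12+1<6$.

It follows that $f-\rho V\leq T_0(f-\rho V)$. So the positive part $u$ of $f-\rho V$ satisfies $u\leq T_0u$. By (\ref{eqT}), $\int u\leq(12/\theta)\int u$, and hence $u=0$.
\end{proof}

\begin{lemma}\label{lemmin}
Suppose $\varphi\geq0$ vanishes off $J$, that $T\varphi=\varphi$, and that $\varphi\geq c_0>0$ on $U$. Then almost everywhere either $\varphi=0$ or $\varphi\geq c_0/100$.
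\end{lemma}

\begin{proof}
Only points of $Z$ need attention. Let $\Sigma=\{\text{left},\text{right}\}\times(0,40)$. For $\sigma\in\Sigma$, let $v(\sigma)\in\br^3$ consist of the values of $\varphi$ at the three points of $Z$ with side and parameter $\sigma$. Call a vector \emph{admissible} if it is zero, or if all its entries are at least $c_0/100$.

In case (a) we have $v(\sigma)=0$. In case (d) all entries of $v(\sigma)$ are at least $c_0/100$. This follows from (\ref{eqedge}) if some $z_i\in U$, and from (\ref{eqcover}) if $s>17.5$.

In case (b), let $S\sigma$ be the side and parameter of $z_0$. In case (c), let $S\sigma$ be the common side and parameter of $z_1$ and $z_2$. In these two cases $T_1\varphi$ does not contribute. By (\ref{eqedge}), each entry of $v(\sigma)$ is then one and the same convex combination of the entries of $v(S\sigma)$. So $v(\sigma)$ is admissible whenever $v(S\sigma)$ is.

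The domain of $S$ consists of $14$ intervals, and on each of them $S$ is affine with slope $\pm\theta$. Therefore $|S^{-1}E|\leq(14/\theta)|E|$ for measurable $E\subset\Sigma$. It follows that almost every orbit of $S$ avoids the exceptional null sets and reaches case (a) or (d) in finitely many steps. Going back along the orbit, we see that $v(\sigma)$ is admissible for almost every $\sigma$.
\end{proof}

\heading{The random part.}
Let $M\geq2$ be an integer, which will be taken large. Let $R$ be the least positive integer with
\begin{equation}\label{eqR}
\theta\,(3/4)^R\leq\theta^{-2M},
\end{equation}
and put $F=100R$. Let $t_1,\dots,t_R$ be independent and uniformly distributed in $[0,1/(20R)]$. Take
$$W=\tfrac12(\delta_{t_1}+\delta_{-t_1})*\cdots*\tfrac12(\delta_{t_R}+\delta_{-t_R}),\qquad
\hat W(\xi)=\prod_{r=1}^R\cos(2\pi t_r\xi).$$
Below, $C$ denotes constants which may depend on $\theta$ and on two fixed functions $g$ and $\chi$, but not on $M$ or the $t_r$. For instance, $F\leq CM$.

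\begin{lemma}\label{lemrand}
If $|\xi_1|\geq F$ and $|\xi_{j+1}|\geq\theta|\xi_j|$ for $1\leq j<k$, then
$$\be\prod_{j=1}^k|\hat W(\xi_j)|\leq(3/4)^{Rk}.$$
\end{lemma}

\begin{proof}
Let $t=t_1$ and $c_j=\cos(4\pi t\xi_j)$. Then
$$2^k\prod_{j=1}^k\cos^2(2\pi t\xi_j)=\prod_{j=1}^k(1+c_j)=1+\sum_{j=1}^kc_j\prod_{i<j}(1+c_i).$$
The $j$-th summand is a combination of functions $\cos(4\pi t\zeta)$ with $|\zeta|\geq|\xi_j|/2$. The coefficients are nonnegative and add up to $2^{j-1}$. For such $\zeta$,
$$|\be\cos(4\pi t\zeta)|\leq\frac{20R}{4\pi|\zeta|}\leq\frac1{10\pi\theta^{j-1}}.$$
So the expectation of the sum over $j$ is at most $1/8$, and
$$\be\prod_{j=1}^k\cos^2(2\pi t\xi_j)\leq\frac98\,2^{-k}\leq\Big(\frac9{16}\Big)^k.$$
Now use the Cauchy--Schwarz inequality and the independence of the $t_r$.
\end{proof}

Fix a smooth probability density $g$ with compact support in $U$ which is positive on $U_0$. Fix also a smooth, compactly supported $\chi\geq\one_{[0,16]}$. Put
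$$h=Tg-g.$$
The function $h$ vanishes off $J$, has integral zero, and has $L^1$ norm at most $2$. Together with (\ref{eqT}) this gives a majorant which does not depend on $W$:
$$|\hat h(\eta)|\leq\Phi(\eta):=\min\big\{64\pi|\eta|,\ |\hat g(\eta)|+|\hat g(\eta/\theta)|\big\}.$$

For a word $w=w_1\dots w_n$ in the letters $0,1$, write $T_w=T_{w_1}\cdots T_{w_n}$, and let $k_j(w)$ be the number of ones among $w_1,\dots,w_j$.

\begin{definition}
A word $w$ is \emph{good} if $Mk_j(w)\geq j$ for all $1\leq j\leq|w|$. It is a \emph{stopping word} if it is not good but all its proper initial segments are good. We denote by $\mathcal S$ the set of stopping words other than the one-letter word $0$.
\end{definition}

Nonempty good words, and words in $\mathcal S$, begin with the letter $1$. Every word is either good or has exactly one stopping word as an initial segment. Hence, for $n\geq1$,
\begin{equation}\label{eqdec}
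T^n=\sum_{\substack{w\text{ good}\\|w|=n}}T_w\ +\ T_0T^{n-1}\ +\sum_{\substack{u\in\mathcal S\\|u|\leq n}}T_uT^{n-|u|}.
\end{equation}
Good words contain enough random letters to produce cancellation. Words in $\mathcal S$ contain so few that they carry very little mass. To make this precise, put
$$\gamma_n=\sum_{\substack{w\text{ good}\\|w|=n}}\|T_wh\|_\infty,\qquad
\Delta=\sum_{u\in\mathcal S}\|T_u\chi\|_\infty .$$

\begin{lemma}\label{lemwords}
The numbers $t_1,\dots,t_R$ can be chosen so that
$$\gamma_n\leq CM^2\,500^{-n}\quad(n\geq1),\qquad\Delta\leq CM\,2^{-M}.$$
\end{lemma}

\begin{proof}
Let $|w|=n$. By (\ref{eqT}) and Fourier inversion, for smooth compactly supported $f$,
\begin{equation}\label{eqfour}
\|T_wf\|_\infty\leq\int|\hat f(\eta)|\prod_{i=1}^n|\hat P_{w_i}(\theta^{n-i}\eta)|\,d\eta .
\end{equation}
For $0\leq j\leq n$, let $\Omega_j$ be the set of $\eta$ for which the inequality $\theta^{n-i}|\eta|\geq F$ holds for $1\leq i\leq j$ and fails for $j<i\leq n$. These sets partition $\br$. If $j<n$, then $|\eta|<F\theta^{j+1-n}$ on $\Omega_j$. Consequently, for all $0\leq j\leq n$,
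\begin{equation}\label{eqomega}
\theta^{n-j}\int_{\Omega_j}\Phi\leq CM^2\theta^{j-n},\qquad
\theta^{n-j}\int_{\Omega_j}|\hat\chi|\leq CM .
\end{equation}
For $j=n$ we have used that $\Phi$ and $\hat\chi$ are integrable.

Put $\pi_0=12/\theta$, $\pi_1=1-\pi_0$, and $\Pi_j(w)=\prod_{i>j}\pi_{w_i}$. Let $\eta\in\Omega_j$. In the factors of (\ref{eqfour}) with $i>j$ we use $|\hat P_{w_i}|\leq\theta\pi_{w_i}$. In the factors with $i\leq j$ we use $|\hat P_0|\leq12$ and $|\hat P_1|\leq\theta|\hat W|$. Lemma \ref{lemrand} and (\ref{eqR}) then give
\begin{equation}\label{eqexp}
\be\prod_{i=1}^n|\hat P_{w_i}(\theta^{n-i}\eta)|\leq12^j\,\theta^{-2Mk_j(w)}\,\theta^{n-j}\,\Pi_j(w).
\end{equation}

If $w$ is good, then $Mk_j(w)\geq j$. Also, the sum of $\Pi_j(w)$ over all words of length $n$ is $2^j$. So (\ref{eqfour})--(\ref{eqexp}) yield
$$\be\gamma_n\leq CM^2\sum_{j=0}^n24^j\theta^{-2j}\theta^{j-n}\leq CM^2\theta^{-n}.$$

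Now let $u\in\mathcal S$ have length $n$ and contain $k\geq1$ ones. Since
$$n-1\leq Mk_{n-1}(u)\leq Mk<n,$$
we have $n=Mk+1$. In particular $n>M$ and $k\leq n/2$. Moreover $Mk_j(u)\geq j-1$ for all $j\leq n$. At least $n-k-j$ of the letters after the $j$-th are zeros, so $\Pi_j(u)\leq(12/\theta)^{n-k-j}$. Therefore
$$\be\|T_u\chi\|_\infty\leq CM\sum_{j=0}^n12^j\theta^{-2(j-1)}\Big(\frac{12}\theta\Big)^{n-k-j}
\leq CM\Big(\frac{12}\theta\Big)^{n-k}\leq CM\,4^{-n}.$$
There are at most $2^n$ words of length $n$, so $\be\Delta\leq CM2^{-M}$.

Finally, apply Markov's inequality to the two random variables $\Delta$ and $\sum_n500^n\gamma_n$. With probability at least $1/3$, each is at most three times its expectation. The expectation of the second is at most $CM^2$, because $\theta\geq1000$.
\end{proof}

\begin{proposition}\label{propdens}
If $M$ is large and $W$ is chosen as in Lemma \ref{lemwords}, then the self-similar measure of the mask $P$ has a bounded density $\varphi$. This density vanishes off $J$ and is bounded away from zero on $U$.
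\end{proposition}

\begin{proof}
Let $H_L=\sum_{n=0}^L|T^nh|$. This is a bounded function vanishing off $J$, so $H_L\leq\|H_L\|_\infty\chi$. Apply (\ref{eqdec}) to $h$ and sum over $1\leq n\leq L$. Since good words and words in $\mathcal S$ begin with $1$, (\ref{eqsupp}) gives
$$H_L\leq|h|+T_0H_L+\Big(\sum_{n\geq1}\gamma_n+\Delta\|H_L\|_\infty\Big)\one_Y .$$
Now $|h|\leq T_0g+T_1g+g$, and $T_1g+2g\leq C\one_Y$. Therefore
$$H_L+g\leq T_0(H_L+g)+\big(CM^2+\Delta\|H_L\|_\infty\big)\one_Y .$$
By Lemma \ref{lemmax}, $\|H_L\|_\infty\leq CM^2+6\Delta\|H_L\|_\infty$. For large $M$ we have $6\Delta\leq1/2$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eqH}
\sum_{n\geq0}|T^nh|\leq CM^2 .
\end{equation}
So $T^ng=g+\sum_{i<n}T^ih$ converges boundedly almost everywhere. Its limit $\varphi$ vanishes off $J$ and is the density of the self-similar measure.

On $U$ the middle term of (\ref{eqdec}), applied to $h$, vanishes by (\ref{eqsupp}). Using (\ref{eqH}) for the last term, we find that on $U$, for every $m\geq1$,
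$$|\varphi-T^mg|\leq\sum_{n\geq m}|T^nh|\leq\sum_{n\geq m}\gamma_n+CM^2\Delta\leq CM^2500^{-m}+CM^32^{-M}.$$
On the other hand, let $c_g=\min_{U_0}g>0$. By (\ref{eqcover}),
$$T^mg\geq T_1^mg\geq c_g100^{-m}\quad\text{on }U.$$
Take $m=\lceil\sqrt M\,\rceil$. For large $M$ the error above is less than $\frac12c_g100^{-m}$, and so $\varphi\geq\frac12c_g100^{-m}$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Take the measure given by Proposition \ref{propdens}. Together with Lemma \ref{lemmin}, that proposition gives the bounds $c\leq\varphi\leq C$ on $\{\varphi>0\}$.

The digits $0$ and $14$ have weights $1/\theta$ and $1/(2\theta)$. For $s\in(14.1,14.9)$, both $s$ and $s-14$ lie in $U$, and
$$\varphi(s/\theta)=\varphi(s)+\tfrac12\varphi(s-14),$$
with both terms positive. So the pieces belonging to these two digits overlap. The same identity shows that $\varphi$ is not constant on $\{\varphi>0\}$.

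Integrating or taking suprema in $\varphi(\tau_dy)\geq P(\{d\})\varphi(y)$ over the set where $\varphi$ is close to its essential supremum, we see that every atom of $P$ has mass at most $1$. Some atoms have mass $1/2$ and the total mass is $\theta$, so there are more than $\theta$ digits. This proves (i) and (ii).

For $f\in L^2(\mu)$, Parseval's identity on $[0,16]$ gives
$$\sum_{n\in\bz}\Big|\int f\,\overline{e_{n/16}}\,d\mu\Big|^2=16\int|f|^2\varphi^2\,dx .$$
The right side lies between $16c\|f\|_{L^2(\mu)}^2$ and $16C\|f\|_{L^2(\mu)}^2$. This proves (iii).
\end{proof}

\heading{Attractors without gaps.}
We turn to Theorem \ref{thint}. The comparison of translates used below is the basic device of \cite{DL14}. Its combination with an endpoint of the attractor and with conditional entropy was used for equal weights in \cite{WT26}.

\begin{proof}[Proof of Theorem \ref{thint}]
After a translation, the digits are $0=d_0<\dots<d_{N-1}$ and $K=[0,D]$. We index maps and weights by $0,\dots,N-1$. For a word $w=w_1\dots w_n$ in these indices, put $\tau_w=\tau_{w_1}\circ\dots\circ\tau_{w_n}$, $p_w=p_{w_1}\cdots p_{w_n}$ and $\mu_w=\mu\circ\tau_w^{-1}$. Since $p_w\mu_w\leq\mu$, we can define
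$$r_w(y)=\frac{d\mu_w}{d\mu}(\tau_wy)\quad\text{for $\mu$-almost every }y.$$
Then $0<r_w\leq1/p_w$, and $r_{vw}(y)=r_v(\tau_wy)\,r_w(y)$.

For a Borel set $E$, the image of $\mu|_E$ under $\tau_w$ has the form $f_w\mu$, with $\|f_w\|^2_{L^2(\mu)}=\int_Er_w\,d\mu$. For words of the same length these measures are translates of one another, so their Fourier transforms have the same modulus. With $\kappa=B/A$, the frame inequalities therefore give $r_w\leq\kappa r_v$ whenever $|v|=|w|$.

On $[0,d_1)$ we have $r_0=1/p_0$. Fix $k$ with $\theta^{-k}D<d_1$. Comparing $w$ with the word $0^n$, we obtain
\begin{equation}\label{eqrw}
\kappa^{-1}p_0^{\,k-n}\,r_{0^k}\leq r_w\leq\kappa\,p_0^{-n}\qquad(|w|=n\geq k).
\end{equation}

The upper bound gives $\mu(\tau_wK)\geq p_0^n/\kappa$. Every point of $K$ lies in some $\tau_wK$, so
\begin{equation}\label{eqball}
\mu\big([x-D\theta^{-n},x+D\theta^{-n}]\big)\geq p_0^n/\kappa\qquad(x\in K,\ n\geq k).
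\end{equation}
As $K$ is an interval, at least $\theta^n/3$ of these intervals can be chosen disjoint. Hence $p_0\leq1/\theta$.

For the reverse inequality, identify the random digits $\omega_i$ with their indices. By the chain rule and the ergodic theorem, almost surely
$$\frac1n\log r_{\omega_1\dots\omega_n}(X_n)=\frac1n\sum_{i=1}^n\log r_{\omega_i}(X_i)\longrightarrow H(p)-H(\omega_1\,|\,X_0).$$
Here we have used that $p_jr_j(\tau_j^{-1}x)$ is the conditional probability of $\omega_1=j$ given $X_0=x$. The distribution of $r_{0^k}(X_n)$ does not depend on $n$, so $\frac1n\log r_{0^k}(X_n)\to0$ in probability. The lower bound in (\ref{eqrw}) and Theorem \ref{thfh} now give $\log(1/p_0)\leq\log\theta$. Thus $p_0=1/\theta$. By reflection, $p_{N-1}=1/\theta$ as well.

By (\ref{eqball}), the absolutely continuous part of $\mu$ has a density which is bounded away from zero on $K$. This part satisfies (\ref{eqinv}), so by uniqueness it equals $\mu$. Let $\varphi$ be the density, and let $m>0$ and $m'$ be its essential infimum and supremum on $K$. By Theorem \ref{thlai}, $m'<\infty$. With $q_j=\theta p_j$ we have
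$$\varphi(\tau_jy)=\sum_iq_i\,\varphi(y+d_j-d_i)\geq q_j\varphi(y).$$
Hence $q_j\leq1$ for all $j$. We know that $q_0=q_{N-1}=1$.

We claim that if $j<N-1$ and $q_j=1$, then $d_{j+1}=d_j+D$. Since $K$ is an interval, $d_{j+1}\leq d_j+D$. Suppose the inequality is strict. For large $n$ and all $y\in K$, the point $z=\tau_{N-1}^ny$ is so close to $D$ that $z+d_j-d_{j+1}\in K$. Then
$$\varphi(\tau_jz)\geq\varphi(z)+q_{j+1}m\geq\varphi(y)+q_{j+1}m .$$
This gives $m'\geq m'+q_{j+1}m$, which is absurd. The claim follows.

In particular $d_1=D$, so $\varphi(y/\theta)=\varphi(y)$ on $K$. The essential infimum of $\varphi$ on every interval $(0,\varepsilon)\subset K$ is therefore $m$. Suppose now that $q_0=\dots=q_j=1$ with $j<N-1$. By the claim, $d_i=iD$ for $i\leq j+1$. So $\varphi(\tau_{j+1}y)=q_{j+1}\varphi(y)$ for small $y>0$. This gives $m\leq q_{j+1}m$, and hence $q_{j+1}=1$.

By induction, $q_j=1$ and $d_j=jD$ for all $j$. Thus $\theta=N$, and normalized Lebesgue measure on $K$ satisfies (\ref{eqinv}).
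\end{proof}

\section{Examples}

\begin{example}
Take $\theta=1000$ in Theorem \ref{thmain}. The digits
$$0,\quad984,\quad3000,\quad7984,\quad13000,\quad15984$$
have weight $1/1000$. The digits
$$14,\ 17,\ 967,\ 975,\ 3014,\ 3017,\ 7967,\ 7975,\ 13014,\ 13017,\ 15967,\ 15975$$
have weight $1/2000$. The remaining weight $0.988$ is spread over the points $d\pm t_1\pm\dots\pm t_R$ with $d\in G$. These last digits are obtained by averaging, and we do not have explicit values for the $t_r$.

The failure of uniformity is a property of the measure $\mu$, and not of a poorly chosen IFS. Suppose that $\mu$ were also self-similar for some scale $\theta'$ and $N$ digits with equal weights. By \cite[Theorem 1.1]{WT26}, that system would have no overlap. For its random coding we would then have $\varphi(X_0)=(\theta'/N)\varphi(X_1)$ almost surely. Since $\log\varphi(X_0)$ is bounded, taking expectations of logarithms gives $\theta'=N$. By ergodicity of the shift, $\varphi$ would be constant on $\{\varphi>0\}$, contrary to Theorem \ref{thmain}(ii). The same contradiction arises for a system with no overlap, by Theorem \ref{thdl}.
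\end{example}

\begin{example}
Let $\theta\geq1000$ be an even integer, and let $\mu$ be as in Theorem \ref{thmain}. Let $\nu$ be the self-similar measure with scale $\theta$, digits $\{0,1\}$ and equal weights. It is singular, and it has an orthonormal basis of exponentials \cite{JP98}. For $n\geq2$, the product $\mu\times\nu\times\dots\times\nu$ on $\br^n$ is singular and self-similar, with digits $\mathcal D\times\{0,1\}^{n-1}$ and weights $2^{1-n}p_d$. These weights are unequal, and the system has overlap. The tensor product of a frame with orthonormal bases is a frame, so the product measure has a Fourier frame. This proves Corollary \ref{corsing}.
\end{example}

\begin{example}
Take the digits $\{0,1,\dots,N-1\}$ with arbitrary positive weights, and suppose that there is a Fourier frame. If $\theta\leq N$, the attractor is an interval, and Theorem \ref{thint} shows that $\theta=N$ and that the weights are equal. If $\theta>N$, the first-level pieces are disjoint, and the weights are equal by Theorem \ref{thdl}. This proves Corollary \ref{corcons}.
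\end{example}

\heading{Notes on the literature.}
The idea of obtaining regularity of a self-similar measure for typical parameters, and of improving it by using many convolution factors, goes back to Erd\H os \cite{Erd40}. Averaging over parameters is also the basis of the transversality method; see \cite{PS00}. Such arguments are normally used to produce continuous or Sobolev densities. The density in Theorem \ref{thmain} must stay away from zero up to the boundary of its support, so it cannot be continuous. This is why the words are separated as in (\ref{eqdec}).

The two half-weight edges in Lemma \ref{lemcases}(c) recall the unfair $0$--$1$ polynomial problem. That problem asks whether a polynomial with coefficients $0$ and $1$ can have monic factors with nonnegative coefficients which are not all $0$ or $1$; see \cite{Dvo26}. Our construction does not give such a factorization, because most of our fractional edges are hidden inside intervals. That device is not available when the attractor has no interior, and the following case remains open.

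\begin{problem}
Is there a \emph{singular} self-similar measure on the line, with one contraction ratio and unequal weights, which has a Fourier frame?
\end{problem}

We also do not know whether the frame in Theorem \ref{thmain} can be replaced by a Riesz basis, or whether the ratio of its bounds can be made arbitrarily close to $1$.

\end{document}
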